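\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\M{\mathbb M}
\newcommand\R{\mathbb R}
\newcommand\s{\mathbb S}
\newcommand\K{\mathcal K}
\newcommand\one{\mathbf 1}
\newcommand\Inj{\mathrm{Inj}\,}
\newcommand\HS{\mathrm{HS}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Vol{\mathrm{Vol}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The exact discrepancy of random waves on small balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

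\begin{document}

\begin{abstract}
We determine how far the $L^2$ mass of a random wave on a compact manifold strays from the volume measure on the worst ball of radius $r$. For every spectral window of growing width, and for random spherical harmonics, we find the largest excess and the largest deficit asymptotically, with their constants, at all small scales above the Planck scale. At a critical logarithmic scale the result is a law of Erd\H os--R\'enyi type, governed by the sine kernel on the chords of a Euclidean ball. For windows of fixed width we obtain matching upper and lower bounds, and hence a necessary and sufficient condition for uniform equidistribution.
\end{abstract}

\maketitle

\section{Introduction}
Berry \cite{B} proposed random superpositions of plane waves as a model for the eigenfunctions of chaotic systems. On a compact manifold the corresponding objects, introduced by Zelditch \cite{Z}, are random sums of Laplacian eigenfunctions with frequencies in a window $[\lambda-W,\lambda]$. A basic test of the model is whether such a sum gives a small ball its fair share of $L^2$ mass.

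Han and Tacy \cite{HT} showed that a given ball of radius $r$ receives its share with high probability once $\lambda r\to\infty$, provided that $W\to\infty$ or the manifold is non self-focal. For all balls simultaneously, they reached radii of size $\lambda^{-1/2}$, up to logarithms. For Gaussian spherical harmonics on $\s^2$, de Courcy-Ireland \cite{CI1} proved uniform equidistribution when $\lambda r/\log\lambda\to\infty$. In \cite{CI2} he obtained it on general manifolds under the same condition (with $\log^2\lambda$ on surfaces), for windows with $W/\log\lambda\to\infty$ and $W\lesssim\lambda^{1/2}$. More recently, Muirhead and Wigman \cite{MW} studied the volume of excursion sets in all small balls, and identified the scale
\begin{equation}\label{eq:rstar}
r_*=\frac1\lambda\min\left\{(\log\lambda)^{\frac1{n-1}},\left(\frac{\lambda\log\lambda}{W}\right)^{\frac1n}\right\},
\end{equation}
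where $n$ is the dimension. They proved that these volumes are balanced above a large multiple of $r_*$. At non-zero levels they proved that balance fails at a small multiple of $r_*$, if $W$ grows like a power of $\lambda$ or the manifold is a sphere.

These results locate a scale up to a constant or a logarithm. In this paper we compute the maximal deviation of the mass itself, to leading order, below, at and above the critical scale.

Let $\M$ be a compact smooth Riemannian manifold without boundary, of dimension $n\ge2$. Let $\{e_j\}$ be a real orthonormal eigenbasis of the positive Laplacian, $\Delta e_j=\lambda_j^2e_j$. We use the ensemble of \cite{HT}.

\begin{defn}[Random waves]
For $1\le W\le\lambda$, let $I=[\lambda-W,\lambda]$. Let $P=\one_I(\sqrt\Delta)$ be the spectral projection, $E(y,z)$ its kernel and $N$ its rank. The random wave is
$$u=\sum_{\lambda_j\in I}a_je_j,$$
where $a$ is distributed according to the uniform probability measure $\mu_N$ on $\s^{N-1}$. For $\lambda^{-1}\le r\le\Inj\M$ and $x\in\M$, its normalised mass is
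$$X(x)=\frac{\Vol(\M)}{\Vol(B(x,r))}\int_{B(x,r)}u^2\,d\Vol.$$
The window is \emph{admissible} if $E(y,y)\ge c_0W\lambda^{n-1}$ for all $y\in\M$, where $c_0>0$ is fixed.
\end{defn}

Both $W$ and $r$ may depend on $\lambda$. In each of the following cases the window is admissible for large $\lambda$, and $\E X(x)\to1$ uniformly in $x$ and $r$ (see \S\ref{sec:spec}).
\begin{enumerate}[(A)]
\item $\M$ is arbitrary and $W\to\infty$.
\item $W\ge1$ is arbitrary and $\M$ is non self-focal: at every point, the directions of geodesic loops form a set of measure zero.
\item $\M$ is the round sphere, $W=1$ and $\lambda^2$ is an eigenvalue, so that $u$ is a random spherical harmonic.
\end{enumerate}

The answer is expressed through a one-dimensional operator. For $0\le\tau<\infty$ and $0\le h\le1$, let $\K_\tau(h)$ be the operator on $L^2[0,1]$ with kernel
$$\frac1{2\pi}\int_{-h}^he^{i\tau y(s-s')}\,dy=\frac{\sin(\tau h(s-s'))}{\pi\tau(s-s')}.$$
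It is nonnegative, increases with $h$ and has trace $h/\pi$. The number $\gamma(\tau)=\tau\|\K_\tau(1)\|$ is the largest fraction of $L^2$ mass that a function with Fourier support in $[-1,1]$ can have on an interval of length $\tau$; see \cite{SP}. The function $\gamma(\tau)/\tau$ is continuous and positive on $[0,\infty)$ with value $1/\pi$ at $0$, and $\gamma(\tau)\to1$ as $\tau\to\infty$. In particular $\gamma(\tau)\approx\min\{1,\tau\}$.

\begin{defn}[Parameters]
Let $\omega_n$ be the volume of the unit ball in $\R^n$. Set
$$V=\frac{\omega_n^2}{(2\pi)^n}\big(\lambda^n-(\lambda-W)^n\big)r^n,\qquad D=\frac V{\gamma(Wr)},\qquad L=n\log\Big(2+\frac1r\Big),\qquad\kappa=\frac{2L}D.$$
For $\tau<\infty$, define a probability measure $\nu_\tau$ on $[0,1]$ by
$$\int\varphi\,d\nu_\tau=\frac{2\pi}{\omega_n}\int_{\{p\in\R^{n-1}:|p|<1\}}\tr\left[\K_\tau(h_p)\,\varphi\left(\frac{\K_\tau(h_p)}{\|\K_\tau(1)\|}\right)\right]dp,\qquad h_p=\sqrt{1-|p|^2}.$$
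Let $\nu_\infty$ be the unit mass at $1$, and let $v_\tau=\int z\,d\nu_\tau(z)$.
\end{defn}

Here $2h_p$ is the length of a chord of the unit ball. Note that $\nu_\tau(\{0\})=0$ and that $1$ lies in the support of $\nu_\tau$. The number
$$D\approx(\lambda r)^{n-1}\max\{1,Wr\}$$
counts the degrees of freedom of $u$ on one ball, and $e^L$ counts disjoint balls in $\M$. Our asymptotic results hold under the hypothesis
\begin{equation}\label{eq:hyp}
\text{(A) or (C) holds},\qquad r\to0,\qquad\lambda r\to\infty,\qquad Wr\to\tau\in[0,\infty].
\end{equation}
The last condition always holds along subsequences.

We begin with a single ball. The first theorem replaces the variance bound $o(1)+O(W^{-2})$ of \cite{HT}. On $\s^2$ the constant in (ii) was found in \cite{CI1}.

\begin{thm}[Variance]\label{thm:var}\hfill
\begin{enumerate}[(i).]
\item For admissible windows, $\Var X(x)\lesssim D^{-1}$, and $\Var X(x)\approx D^{-1}$ if $r$ is small enough.
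\item Under \eqref{eq:hyp}, $\Var X(x)=(2v_\tau+o(1))D^{-1}$ uniformly in $x$.
\end{enumerate}
\end{thm}

The second theorem gives the order of magnitude of the worst deviation.

\begin{thm}[Uniform equidistribution]\label{thm:unif}
There are $C,c>0$, depending only on $\M$ and $c_0$, such that the following hold for admissible windows and large $\lambda$.
\begin{enumerate}[(i).]
\item If $m\ge C(\sqrt\kappa+\kappa)$, then
$$\mu_N\Big(\sup_{x\in\M}|X(x)-\E X(x)|\ge m\Big)\le\exp\big(-cD\min\{m,m^2\}\big).$$
\item If $r\to0$, then
$$\mu_N\Big(\sup_{x\in\M}\big(X(x)-\E X(x)\big)\ge c(\sqrt\kappa+\kappa)\Big)\to1.$$
\end{enumerate}
\end{thm}

For $m\le1$, the exponent in (i) exceeds the one in \cite{HT} by a factor of order $r^{-n}$ when $Wr\ge1$, and of order $Wr^{1-n}$ when $Wr\le1$.

To state the main result, let $\psi(z)=-\log(1-z)-z$ for $z<1$ and $\psi(z)=+\infty$ for $z\ge1$. Put
\begin{equation}\label{eq:Theta}
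\Psi_\tau(\sigma)=\int\frac{\psi(\sigma z)}z\,d\nu_\tau(z),\qquad\Theta^\pm_\tau(\kappa)=\inf_{\sigma>0}\frac{\Psi_\tau(\pm\sigma)+\kappa}\sigma.
\end{equation}
The functions $\Theta_\tau^\pm$ are positive, increasing and concave on $(0,\infty)$, and $\Theta_\tau^-<1$. We shall see that
\begin{equation}\label{eq:ends}
\Theta_\tau^\pm(\kappa)\sim\sqrt{2v_\tau\kappa}\ \text{ as }\kappa\to0,\qquad\Theta_\tau^+(\kappa)\sim\kappa\ \text{ and }\ \Theta_\tau^-(\kappa)\to1\ \text{ as }\kappa\to\infty.
\end{equation}

\begin{thm}[Exact discrepancy]\label{thm:main}
Assume \eqref{eq:hyp}. Then, in probability as $\lambda\to\infty$,
$$\frac{\sup_{x\in\M}\big(X(x)-\E X(x)\big)}{\Theta_\tau^+(\kappa)}\to1\qquad\text{and}\qquad\frac{\sup_{x\in\M}\big(\E X(x)-X(x)\big)}{\Theta_\tau^-(\kappa)}\to1.$$
\end{thm}

No assumption is made on $\kappa$, on the rate at which $W$ grows, or on the geodesic flow.

\begin{cor}[The threshold and the critical scale]\label{cor:main}\hfill
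\begin{enumerate}[(i).]
\item In each of the cases (A), (B), (C), $\sup_x|X(x)-1|\to0$ in probability if and only if $r/r_*\to\infty$.
\item In case (A) or (C), suppose that $Wr\to\tau$ and $2n\log\lambda/D\to\kappa_0\in(0,\infty)$. Then, in probability,
$$\sup_xX(x)\to1+\Theta_\tau^+(\kappa_0),\qquad\inf_xX(x)\to1-\Theta_\tau^-(\kappa_0).$$
\end{enumerate}
\end{cor}

Part (ii) is an analogue of the Erd\H os--R\'enyi law for moving averages \cite{ER}.

\begin{rmk}
The formulas are explicit at the two ends of the range of $\tau$.
\begin{enumerate}[(1).]
\item For the cut-off ensemble $W=\lambda$, we have $\tau=\infty$ and $\Psi_\infty=\psi$. If $r=\beta\lambda^{-1}(\log\lambda)^{1/n}$, then $\inf X$ and $\sup X$ converge to the two roots of
$$\theta-1-\log\theta=\frac{2n(2\pi)^n}{\omega_n^2\beta^n}.$$
\item If $\tau=0$, then $\K_0(h)$ has rank one and $\Psi_0(\sigma)=\frac2{\omega_n}\int_{|p|<1}\psi(\sigma h_p)\,dp$. For spherical harmonics on $\s^2$, this gives $D\sim\pi\lambda r/2$ and $v_0=8/(3\pi)$. Hence, for $r\to0$,
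\begin{align*}
\sup_x|X(x)-1|&\sim\sqrt{\frac{128\log(1/r)}{3\pi^2\lambda r}}&&\text{if }\ \frac{\lambda r}{\log\lambda}\to\infty,\\
\sup_xX(x)&\sim\frac{8\log\lambda}{\pi\lambda r},\qquad\inf_xX(x)\to0&&\text{if }\ \lambda r\to\infty,\ \frac{\lambda r}{\log\lambda}\to0.
\end{align*}
\end{enumerate}
For bounded windows on a general manifold we prove Theorem \ref{thm:unif}, but we do not determine the constants.
\end{rmk}

Several ingredients come from earlier work. The scale $r_*$ and the order of the exponent $D$ appear in \cite{MW} for excursion volumes, and that paper also discusses $L^2$ mass; we claim no novelty for the form of the threshold. The profile $h_p$ for $n=2$ and $\tau=0$ is in \cite{CI1}, along with a heuristic for the size of the discrepancy. The role of lines in the fluctuations of random waves is studied in \cite{T,GPS}, and large deviations of Gaussian quadratic forms in \cite{BD}. Applying concentration to a norm, rather than to its square, is standard; see \cite{BL}. The new points are Theorem \ref{thm:main} and the lower bound for all admissible windows. Their proofs use operator inequalities in place of the off-diagonal Weyl law, whose remainder is too large when $W$ grows slowly.

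Throughout, $\lambda$ is large, and the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend on $\M$ and $c_0$ unless indicated otherwise. We write $\gamma=\gamma(Wr)$ and $\langle s\rangle=1+|s|$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_\HS$, and $\preceq$ is the order on self-adjoint operators.

\section{Preliminaries}
The mass $X(x)$ is a quadratic form in $a$. In \S\ref{sec:spec} we collect the spectral estimates that control its matrix, and in \S\ref{sec:prob} the facts about quadratic forms that we need.

\subsection{Spectral estimates}\label{sec:spec}
The first statement below is due to H\"ormander \cite{Ho1}. For the second, see Canzani--Hanin \cite{CH}.

\begin{thm}[Pointwise Weyl law]\label{thm:Weyl}
Uniformly in $y\in\M$,
$$\sum_{\lambda_j\le\mu}e_j(y)^2=(2\pi)^{-n}\omega_n\mu^n+O(\langle\mu\rangle^{n-1}).$$
If $\M$ is non self-focal, the remainder is $o(\mu^{n-1})$ uniformly in $y$.
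\end{thm}

In cases (A) and (B) it follows that
\begin{equation}\label{eq:diag}
E(y,y)=(1+o(1))(2\pi)^{-n}\omega_n\big(\lambda^n-(\lambda-W)^n\big)
\end{equation}
uniformly in $y$. In case (C) this holds with error $O(\lambda^{-1})$ in place of $o(1)$, by the formula for the dimension of the eigenspace. This gives admissibility and $\E X(x)\to1$. We also have the cluster bounds
\begin{equation}\label{eq:cluster}
\sum_{\lambda_j\in[\mu,\mu+1]}e_j(y)^2\lesssim\langle\mu\rangle^{n-1},\qquad\big\|\one_{B(x,r)}\one_{[\mu,\mu+1]}(\sqrt\Delta)\big\|^2\lesssim r\qquad(\mu\ge0).
\end{equation}
The first follows from Theorem \ref{thm:Weyl}. The second is due to Sogge \cite[Section 4]{So1} for $r\ge\langle\mu\rangle^{-1}$, and follows from the first for smaller $r$. The analogous bounds hold for the Laplacian $\Delta_0$ of $\R^n$, the second by the trace estimate \cite[Theorem 7.1.26]{Ho2}. For admissible windows we obtain
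\begin{equation}\label{eq:sizes}
E(y,y)\approx N\approx W\lambda^{n-1},\qquad V\approx Nr^n,\qquad1\lesssim D\lesssim Nr^{n-1}.
\end{equation}

For a function $f$ on $[0,\infty)$, put
$$f^\circ(d)=\frac1{(2\pi)^n}\int_{\R^n}f(|\xi|)e^{id\xi_1}\,d\xi=\frac{n\omega_n}{(2\pi)^n}\int_0^\infty f(s)\,\jmath(sd)\,s^{n-1}\,ds,$$
where $\jmath(t)$ is the average of $e^{it\theta_1}$ over $\s^{n-1}$. Thus $f^\circ(|y-z|)$ is the kernel of $f(\sqrt{\Delta_0})$. Recall that $|\jmath(t)|+|\jmath'(t)|\lesssim t^{-(n-1)/2}$. Let $\mathcal D=-(2s)^{-1}\partial_s$, acting on smooth even functions. We use the Hadamard parametrix in the following form; see \cite[Section 17.4]{Ho2} or \cite[Chapter 3]{So2}.

\begin{thm}[Hadamard parametrix]\label{thm:Had}
The kernel of $\cos(t\sqrt\Delta)$ vanishes for $d(y,z)>|t|$. There are $0<\delta\le1/2$ and $J\in\mathbb N$ such that, for $|t|\le\delta$ and $d=d(y,z)\le2\delta$,
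$$\cos(t\sqrt\Delta)(y,z)=\sum_{i=0}^JU_i(y,z)\big(\mathcal D^i\cos(t\,\cdot)\big)^\circ(d)+R(t,y,z)$$
in the sense of distributions. Here the $U_i$ are smooth, $U_0(y,y)=1$ and $R\in C^1$.
\end{thm}

Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$, $\rho>0$ on $[-1,1]$, and $\hat\rho$ supported in $(-\delta,\delta)$. Define the smoothed window
$$F=\int_If_\mu\,d\mu,\qquad f_\mu(s)=\rho(s-\mu)+\rho(s+\mu).$$
Since $W\ge1$, we have $F\gtrsim\one_I$. We shall twice use the following fact: if $-S\preceq T\preceq S$, then $\|T\|\le\|S\|$ and the trace norm of $T$ is at most $\tr S$.

\begin{lemma}\label{lem:F}
Write $d=d(y,z)$.
\begin{enumerate}[(i).]
\item For all $y\ne z$, $|F(\sqrt\Delta)(y,z)|\lesssim W\lambda^{\frac{n-1}2}d^{-\frac{n-1}2}$.
\item For $d\le\delta$, $F(\sqrt\Delta)(y,z)=U_0(y,z)F^\circ(d)+O\big(W\lambda^{\frac{n-3}2}d^{-\frac{n-1}2}\big)$.
\item Let $H$ be $\sqrt\Delta$ or $\sqrt{\Delta_0}$, let $B$ be a ball of radius $r$, and let $T=\one_B(F-\one_I)(H)\one_B$. Then $\|T\|\lesssim r$ and $\|T\|_\HS^2\lesssim\lambda^{n-1}r^{n+1}$.
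\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_\mu(\sqrt\Delta)=\pi^{-1}\int\hat\rho(t)\cos(\mu t)\cos(t\sqrt\Delta)\,dt$. Its kernel vanishes for $d>\delta$. For $d\le\delta$ it equals
$$\sum_{i=0}^JU_i\,(\mathcal D^if_\mu)^\circ(d)+O(\langle\mu\rangle^{-1}),$$
after one integration by parts in the remainder. For $s\ge0$ we have $|\mathcal D^if_\mu(s)|\lesssim\langle\mu\rangle^{-i}\langle s-\mu\rangle^{-n-1}$; near $s=0$ this uses that $f_\mu$ is even. The decay of $\jmath$ then gives
$$|(\mathcal D^if_\mu)^\circ(d)|\lesssim\langle\mu\rangle^{\frac{n-1}2-i}d^{-\frac{n-1}2}.$$
Integrating over $\mu\in I$ proves (i) and (ii).

For (iii), note that on $[0,\infty)$
$$|F(s)-\one_I(s)|\lesssim G(s):=\langle s-\lambda\rangle^{-n-1}+\langle s-\lambda+W\rangle^{-n-1}.$$
Summing \eqref{eq:cluster} over unit intervals shows that $\one_BG(H)\one_B$ has norm $O(r)$ and trace $O(\lambda^{n-1}r^n)$. The same bounds therefore hold for the norm and the trace norm of $T$, and $\|T\|_\HS^2$ is at most their product.
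\end{proof}

In case (C), let $\ell$ be the degree and $\ell'=\ell+\frac{n-1}2=\lambda+O(\lambda^{-1})$. Hilb's formula \cite[Theorem 8.21.12]{Sz} states that, for $0<d\le1$,
$$\frac{E(y,z)}{E(y,y)}=\Big(\frac d{\sin d}\Big)^{\frac{n-1}2}\jmath(\ell'd)+O\big(\lambda^{-1}(\lambda d)^{-\frac{n-1}2}\big).$$
For $s\in I$ we have $|\jmath(sd)-\jmath(\ell'd)|\lesssim d(\lambda d)^{-(n-1)/2}$. Since $\lambda^{-1}\le r$, it follows that
\begin{equation}\label{eq:Hilb}
E(y,z)=\one_I^\circ(d)+O\big(r\lambda^{\frac{n-1}2}d^{-\frac{n-1}2}\big)\qquad\text{for }d\le2r\le1.
\end{equation}

\subsection{Probabilistic estimates}\label{sec:prob}
Let $g$ be a standard Gaussian vector in $\R^N$. For a symmetric matrix $A$ with eigenvalues $\alpha_j$, put
$$Y=\langle Ag,g\rangle-\tr A,\qquad\Lambda(s)=\log\E e^{sY}=\frac12\sum_j\psi(2s\alpha_j)\ge0.$$
We use two standard inequalities. The first is \cite[Example 2.12]{BLM}:
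\begin{equation}\label{eq:Bern}
\PP\big(|Y|>2\|A\|_\HS\sqrt t+2\|A\|t\big)\le2e^{-t}\qquad(t>0).
\end{equation}
The second is concentration of measure \cite[Chapter 2]{Le}.

\begin{thm}[Concentration of measure]\label{thm:Levy}
Let $f$ be a Lipschitz function with constant $K$, on $\s^{N-1}$ or on Gaussian space $\R^N$. The probability that $f$ exceeds its median by more than $t$ is at most $\exp(-(N-2)t^2/2K^2)$ in the first case, and $\exp(-t^2/2K^2)$ in the second.
\end{thm}

For the rest of this subsection, suppose that
\begin{equation}\label{eq:A}
A\succeq0,\qquad\tr A\approx1,\qquad\|A\|\lesssim D^{-1},\qquad\tr A^2\approx D^{-1}.
\end{equation}
The eigenvalues below $c/D$ contribute $O(c/D)$ to $\tr A^2$. So, for a small constant $c>0$,
\begin{equation}\label{eq:many}
\#\{j:\alpha_j\ge c/D\}\gtrsim D.
\end{equation}
Define the Chernoff levels
$$q^\pm(t)=\inf_{s>0}\frac{\Lambda(\pm s)+t}s.$$

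\begin{lemma}\label{lem:q}
We have $\PP(\pm Y>q^\pm(t))\le e^{-t}$. The function $q^\pm(t)$ is nondecreasing, $q^\pm(t)/t$ is nonincreasing, and $q^-(t)\le\tr A$. Moreover,
$$q^+(t)\approx\sqrt{t/D}+t/D,\qquad q^-(t)\approx\min\{1,\sqrt{t/D}\}.$$
\end{lemma}

\begin{proof}
The first claim is Markov's inequality, and the monotonicity follows from $\Lambda\ge0$. Since $\Lambda(-s)\le s\tr A$, letting $s\to\infty$ gives $q^-\le\tr A$. For $|s|\le cD$ we have $\Lambda(s)\lesssim s^2/D$, and the choice $s=c\min\{\sqrt{tD},D\}$ completes the upper bounds.

Since $\psi(z)\gtrsim\min\{|z|,z^2\}$, \eqref{eq:many} gives $\Lambda(s)\gtrsim\min\{|s|,s^2/D\}$. Hence $q^\pm(t)\gtrsim\min\{1,\sqrt{t/D}\}$. Finally, $\Lambda(s)<\infty$ forces $s\lesssim D$, so $q^+(t)\gtrsim t/D$.
\end{proof}

Lower bounds come from a change of measure. For $s<1/(2\|A\|)$, put
$$Z=e^{sY-\Lambda(s)},\qquad\Gamma=2sA(1-2sA)^{-1}.$$
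Then $Z$ is the density, relative to the law of $g$, of the centred Gaussian measure with covariance $1+\Gamma$.

\begin{lemma}\label{lem:tilt}
Fix $0<\ve<1$, $K\ge1$ and a sign $\pm$. Let $t\ge32\ve^{-2}$, and for the minus sign assume that $t\le KD$. There is an $s$ of the given sign such that, with $\mathcal E=\{|\log Z-t|\le\ve t\}$,
\begin{enumerate}[(i).]
\item $\E(Z\one_{\mathcal E})\ge c(\ve)>0$;
\item $\pm Y\ge(1-\ve)q^\pm(t)$ on $\mathcal E$;
\item $0\preceq\pm\Gamma\preceq C_Kt^2\sqrt D\,A$.
\end{enumerate}
Moreover, if $(Z,\Gamma)$ and $(Z',\Gamma')$ come from two matrices and two parameters of the same sign, and $\tr\Gamma\Gamma'\le1/2$, then $\E(ZZ')\le\exp(\tr\Gamma\Gamma')$.
\end{lemma}

\begin{proof}
Let $b_j=2s\alpha_j/(1-2s\alpha_j)>-1$ be the eigenvalues of $\Gamma$. Choose $s$ of the given sign so that
\begin{equation}\label{eq:entropy}
\frac12\sum_j\big(b_j-\log(1+b_j)\big)=t.
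\end{equation}
This is possible because the left side vanishes at $s=0$ and tends to infinity at both ends of the range of $s$. Since $b-\log(1+b)\ge\frac14\min\{|b|,b^2\}$,
\begin{equation}\label{eq:b}
\sum_j\min\{|b_j|,b_j^2\}\le8t,\qquad\max_j|b_j|\le8t,\qquad\sum_jb_j^2\le64t^2.
\end{equation}

(i). Under the measure $Z\,d\PP$, the variable $\log Z-t$ has the law of $\frac12\sum b_j(\xi_j^2-1)$, with independent standard Gaussians $\xi_j$. Put $\zeta=\ve^2/32$, so that $\zeta t\ge1$. At most $8/\zeta$ indices satisfy $|b_j|>\zeta t$. With probability bounded below in terms of $\ve$, all of them have $|\xi_j^2-1|\le\ve/8$, and then they contribute at most $\ve t/2$ in absolute value. The remaining sum is independent of these terms and has variance at most $4\zeta t^2$. By Chebyshev's inequality, its absolute value is at most $\ve t/2$ with probability at least $1/2$.

(ii). On $\mathcal E$ we have $sY=\log Z+\Lambda(s)\ge(1-\ve)(t+\Lambda(s))$. Divide by $|s|$.

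(iii). If $s>0$, then $2s\alpha_j\le b_j$. If $s<0$, then \eqref{eq:many} and \eqref{eq:entropy} give
$$KD\gtrsim D\big(\log(1+2c|s|/D)-1\big).$$
Hence $|s|\lesssim_KD$, and $|s|\alpha_j\lesssim_K|b_j|$. In both cases $s^2\tr A^2\lesssim_Kt^2$ by \eqref{eq:b}, so $|s|\lesssim_Kt\sqrt D$. Now use $|b_j|=2|s|\alpha_j(1+b_j)$ and $1+b_j\le9t$.

For the last claim, we have the identity
$$1-2sA-2s'A'=(1-2sA)(1-\Gamma\Gamma')(1-2s'A').$$
The eigenvalues of $\Gamma\Gamma'$ lie in $[0,1/2]$. This remains true when $s$ and $s'$ are multiplied by any $\theta\in[0,1]$, since $\tr\Gamma\Gamma'$ can only decrease. By continuity in $\theta$, the left side is positive definite. A Gaussian integration now gives
$$\E(ZZ')=\det(1-\Gamma\Gamma')^{-1/2}\le\exp(\tr\Gamma\Gamma').\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:var}}
Identify the range of $P$ with $\R^N$, and set
$$T_x=P\one_{B(x,r)}P,\qquad A_x=\frac{\Vol(\M)}{N\Vol(B(x,r))}\,T_x.$$
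Then $X(x)=N\langle A_xa,a\rangle$ and $\E X(x)=\tr A_x$. The nonzero eigenvalues of $T_x$ are those of $\one_{B(x,r)}P\one_{B(x,r)}$. We first estimate them, and then find their distribution.

\begin{prop}\label{prop:bounds}
For admissible windows, $A_x$ satisfies \eqref{eq:A} uniformly in $x$.
\end{prop}

\begin{proof}
By \eqref{eq:sizes}, the factor in front of $T_x$ is comparable to $V^{-1}$, and $\tr T_x\approx V$. Splitting $I$ into unit intervals and using \eqref{eq:cluster} gives $\|T_x\|\lesssim\min\{1,Wr\}\approx\gamma$. Hence $\tr T_x^2\lesssim\gamma V$, and it remains to prove the reverse inequality.

Let $W'=\max\{W,r^{-1}\}\in[1,\lambda]$ and
$$f(s)=\rho\Big(\frac{s-\lambda}{W'}\Big)+\rho\Big(\frac{s+\lambda}{W'}\Big).$$
Then $f\gtrsim1$ on $I$, and $\hat f$ is supported in $[-r/2,r/2]$. So the kernel $f(\sqrt\Delta)(y,\cdot)$ is supported in $B(y,r/2)$. By \eqref{eq:cluster}, its squared $L^2$ norm is $O(W'\lambda^{n-1})$. Therefore
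$$E(y,y)\lesssim\sum_{\lambda_j\in I}f(\lambda_j)e_j(y)^2=\int f(\sqrt\Delta)(y,z)E(y,z)\,dz\lesssim\Big(W'\lambda^{n-1}\int_{B(y,r/2)}E(y,z)^2\,dz\Big)^{\frac12}.$$
Square this and integrate over $y\in B(x,r/2)$. Admissibility and $W/W'\approx\gamma$ give
$$\tr T_x^2=\int_{B(x,r)}\int_{B(x,r)}E(y,z)^2\,dy\,dz\gtrsim\frac{r^nW^2\lambda^{n-1}}{W'}\approx\gamma V.\qedhere$$
\end{proof}

Next we treat the Euclidean model. Let $B_r$ be the ball of radius $r$ about $0\in\R^n$, and put
$$T^\circ=\one_{B_r}\one_I(\sqrt{\Delta_0})\one_{B_r}.$$
Its trace is $V$.

\begin{lemma}\label{lem:Euclid}
Suppose that $\lambda r\to\infty$ and $Wr\to\tau\in[0,\infty]$. Then $\|T^\circ\|/\gamma\to1$, and for every $k\ge1$,
$$\frac{\tr(T^\circ)^k}{V\gamma^{k-1}}\to\int z^{k-1}\,d\nu_\tau(z).$$
\end{lemma}

\begin{proof}
Rescale to the unit ball. Put $R=\lambda r$, $w=Wr$ and $\Omega=\{R-w\le|\xi|\le R\}$. Let $\Pi$ be the Fourier multiplier $\one_\Omega$.

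Suppose first that $\tau=\infty$. Then
$$\tr(T^\circ)^2=(2\pi)^{-2n}\int|\widehat{\one_{B_1}}(\eta)|^2\,|\Omega\cap(\Omega+\eta)|\,d\eta.$$
For fixed $\eta$ we have $|\Omega\setminus(\Omega+\eta)|=O_\eta(R^{n-1})=o(|\Omega|)$. Dominated convergence and Plancherel's theorem give $\tr(T^\circ)^2\sim V$. Since $0\preceq T^\circ\preceq1$ and $\gamma\to1$, both claims follow.

Now let $\tau<\infty$. For a radial $\chi\in C_c^\infty(\R^n)$ with $\chi\ge0$,
$$\tr(\Pi\chi\Pi)^k=(2\pi)^{-nk}\int_{\Omega^k}\prod_{j=1}^k\hat\chi(\xi_j-\xi_{j+1})\,d\xi_1\cdots d\xi_k,$$
with indices taken modulo $k$. Write $\xi_j=(R-ws_j)\theta_j$, where $s_j\in[0,1]$ and $\theta_j\in\s^{n-1}$. Using the exponential map of the sphere, write $\theta_j=\exp_{\theta_1}(\eta_j/R)$, where $\eta_j\in\theta_1^\perp$, $|\eta_j|<\pi R$ and $\eta_1=0$. The Jacobian, divided by $w^kR^{n-1}$, is at most $1$ and tends to $1$. Also
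$$\xi_j-\xi_{j+1}\to-\tau(s_j-s_{j+1})\theta_1+\eta_j-\eta_{j+1}.$$
Since $|\xi_j-\xi_1|\gtrsim|\eta_j|$ and $\hat\chi$ is a Schwartz function, dominated convergence applies.

Let $\K_{\chi,p}$ be the operator on $L^2[0,1]$ with kernel $(2\pi)^{-1}\int\chi(y,p)e^{i\tau y(s-s')}\,dy$, for $p\in\R^{n-1}$. The limiting $j$-th factor is the Fourier transform of $p\mapsto2\pi\K_{\chi,p}(s_j,s_{j+1})$, evaluated at $\eta_j-\eta_{j+1}$. The integral over $\eta_2,\dots,\eta_k$ is thus a $k$-fold convolution evaluated at $0$, and Fourier inversion gives
$$\frac{\tr(\Pi\chi\Pi)^k}{w^kR^{n-1}}\to\frac{n\omega_n}{(2\pi)^{n-1}}\int_{\R^{n-1}}\tr\K_{\chi,p}^k\,dp.$$
The left side is monotone in $\chi$. Approximating $\one_{B_1}$ from above and below, we obtain the same limit for $\chi=\one_{B_1}$, in which case $\K_{\chi,p}=\K_\tau(h_p)$ for $|p|<1$. Since $V\sim(2\pi)^{-n}n\omega_n^2wR^{n-1}$ and $\gamma\sim w\|\K_\tau(1)\|$, the moment formula follows. As $1$ lies in the support of $\nu_\tau$, it implies that $\liminf\|T^\circ\|/\gamma\ge1$.

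For the upper bound on the norm, let $b$ be the Fourier transform of a smooth probability density supported in $[-1,1]$, and let $\ve=R^{-1/2}$. Take $f\in L^2$ supported in $B_1$. For each $\theta\in\s^{n-1}$, the function
$$G_\theta(s)=\hat f(s\theta)\,b(\ve(s-R)),\qquad s\in\R,$$
is the Fourier transform of a function supported in $[-1-\ve,1+\ve]$. By the extremal property of $\gamma$,
$$\int_{R-w}^R|G_\theta|^2\,ds\le\gamma((1+\ve)w)\int_\R|G_\theta|^2\,ds.$$
On $[R-w,R]$ we have $b(\ve(s-R))=1+o(1)$. Hence
$$\|\Pi f\|^2\le(1+o(1))\,\gamma\cdot\frac{R^{n-1}}{(2\pi)^n}\int_{\s^{n-1}}\int_\R|G_\theta(s)|^2\,ds\,d\theta.$$
Where $|s-R|\le R^{3/4}$, use $|b|\le1$, $R^{n-1}\sim s^{n-1}$ and Plancherel's theorem. Elsewhere, use $|\hat f|\lesssim\|f\|$ and the rapid decay of $b$. This gives $\|\Pi f\|^2\le(1+o(1))\gamma\|f\|^2$, uniformly in $f$.
\end{proof}

We now transfer this to $\M$. At larger scales only the second moment will be needed.

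\begin{prop}\label{prop:limit}
Assume \eqref{eq:hyp}. The following hold uniformly in $x$.
\begin{enumerate}[(i).]
\item $\tr A_x\to1$ and $D\tr A_x^2\to v_\tau$.
\item If also $\lambda r=O(\log\lambda)$, then $D\|A_x\|\to1$, and $D^{k-1}\tr A_x^k\to\int z^{k-1}\,d\nu_\tau$ for every $k\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:diag}, $A_x=(1+o(1))V^{-1}T_x$ and $\tr A_x\to1$. Write $B=B(x,r)$ and $T=\one_BP\one_B$. In case (A), put $\Phi=F$ and $U=U_0$. In case (C), put $\Phi=\one_I$ and $U=1$. Let $T'$ be the operator on $L^2(B)$ with kernel $U(y,z)\Phi^\circ(d(y,z))$, and let $T''=\one_{B_r}\Phi(\sqrt{\Delta_0})\one_{B_r}$. We claim that $T-T'=R_1+R_2$ and $T^\circ-T''=R_3$, where
\begin{equation}\label{eq:errors}
\|R_1\|+\|R_3\|=o(\gamma),\qquad\|R_1\|_\HS^2+\|R_3\|_\HS^2=o(\gamma V),\qquad\|R_2\|_\HS^2\lesssim r\gamma V.
\end{equation}
In case (A), $R_1$ and $R_3$ come from Lemma \ref{lem:F}(iii). They satisfy \eqref{eq:errors} because $r/\gamma\approx\max\{r,W^{-1}\}\to0$ and $\lambda^{n-1}r^n\approx V/W$. The term $R_2$ is the error in Lemma \ref{lem:F}(ii). Since $\int_B\int_Bd^{1-n}\lesssim r^{n+1}$,
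$$\|R_2\|_\HS^2\lesssim W^2\lambda^{n-3}r^{n+1}\lesssim\lambda^{-1}\gamma V\le r\gamma V.$$
In case (C), $R_1=R_3=0$, and the bound on $R_2$ follows in the same way from \eqref{eq:Hilb}.

(i). Use normal coordinates at $x$, so that $B$ becomes $B_r$. For $y\in B$, identify $\R^n$ with $T_y\M$ by a linear isometry equal to $\mathrm{Id}+O(r)$, and write $z=\exp_yv$ with $|v|<2r$. Then $d(y,z)=|v|$ and $z=y+v+O(r^2)$. The volume element on $B\times B$ is $(1+O(r))\,dy\,dv$, and $U=1+O(r)$. So, up to factors $1+O(r)$, $\|T'\|_\HS^2$ lies between the two integrals
$$\iint_{y,\,y+v\in B_{r_\pm}}\Phi^\circ(|v|)^2\,dy\,dv,\qquad r_\pm=r\pm Cr^2.$$
These are the values of $\|T''\|_\HS^2$ for the radii $r_\pm$. By \eqref{eq:errors} and Lemma \ref{lem:Euclid}, both equal $(v_\tau+o(1))\gamma V$. Another use of \eqref{eq:errors} gives $\tr T^2=(v_\tau+o(1))\gamma V$.

(ii). Now $D\lesssim(\log\lambda)^n$, so $rD\to0$ and $\lambda r^2\to0$. Identify $L^2(B)$ unitarily with $L^2(B_r)$, using normal coordinates and the square root of the volume density. We have
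$$d(y,z)=|y-z|+O(r^3),\qquad|\Phi^\circ|\lesssim W\lambda^{n-1},\qquad|(\Phi^\circ)'|\lesssim W\lambda^n.$$
So the kernels of $T'$ and $T''$ differ by $O(rW\lambda^{n-1})$, and $\|T'-T''\|_\HS\lesssim rV=rD\gamma=o(\gamma)$. Likewise $\|R_2\|_\HS\lesssim\sqrt{rD}\,\gamma=o(\gamma)$. Hence
$$\|T-T^\circ\|=o(\gamma),\qquad\|T-T^\circ\|_\HS=o(\sqrt{\gamma V}).$$
Both $T$ and $T^\circ$ have norm $O(\gamma)$ and Hilbert--Schmidt norm $O(\sqrt{\gamma V})$. Telescoping gives $\tr T^k-\tr(T^\circ)^k=o(V\gamma^{k-1})$ for $k\ge2$, and Lemma \ref{lem:Euclid} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Write $a=g/|g|$, which is independent of $|g|$. Since $\E|g|^4=N(N+2)$ and $\E\langle A_xg,g\rangle^2=(\tr A_x)^2+2\tr A_x^2$,
$$\Var X(x)=\frac{2N}{N+2}\tr A_x^2-\frac2{N+2}(\tr A_x)^2.$$
By \eqref{eq:sizes}, the second term is $O(r^{n-1}/D)$. Apply Propositions \ref{prop:bounds} and \ref{prop:limit}.
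\end{proof}

\section{Uniform equidistribution}
In this section all windows are admissible. Write $Y(x)$, $\Lambda_x$ and $q_x^\pm$ for the quantities of \S\ref{sec:prob} attached to $A_x$. With $a=g/|g|$,
\begin{equation}\label{eq:XY}
X(x)-\E X(x)=\frac N{|g|^2}Y(x)+\Big(\frac N{|g|^2}-1\Big)\tr A_x.
\end{equation}
For each $\ve>0$, outside an event of probability $\ve$ we have
\begin{equation}\label{eq:norm}
\big|N/|g|^2-1\big|\lesssim_\ve N^{-1/2}\lesssim D^{-1/2}.
\end{equation}
So it is enough to study $Y$. We show that its extremes are those of about $e^L$ independent variables. The first lemma shows that about $e^L$ centres suffice.

\begin{lemma}\label{lem:net}
There is a set $\mathcal N\subset\M$ with $\log|\mathcal N|\le L+C\sqrt L$ such that, outside an event of probability $e^{-L}/10$, every $x\in\M$ has some $x'\in\mathcal N$ with $|Y(x)-Y(x')|\lesssim D^{-1/2}$.
\end{lemma}

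\begin{proof}
Suppose that $d(x,y)\le\ve r$ with $\ve\le1/2$. The balls $B(x,r)$ and $B(y,r)$ differ only within the shell $\Sigma=B(x,r+\ve r)\setminus B(x,r-\ve r)$, which has volume $O(\ve r^n)$. Hence
\begin{equation}\label{eq:S}
-S\preceq A_y-A_x\preceq S,\qquad S=CV^{-1}P\big(\one_\Sigma+\ve\one_{B(x,r)}\big)P,\qquad\tr S\lesssim\ve.
\end{equation}
Note that $S$ depends only on $x$ and $\ve$. Since $\|A_y-A_x\|\lesssim D^{-1}$, it follows that $\|A_y-A_x\|_\HS^2\lesssim\ve/D$.

Let $\mathcal N_k$ be a maximal $2^{-k}r$-separated set, so that $|\mathcal N_k|\lesssim2^{nk}e^L$. Put
$$k_0=\lceil\sqrt L\rceil\ge2,\qquad k_1=\max\{k_0,\lceil\log_2D\rceil\},\qquad\mathcal N=\mathcal N_{k_0}.$$
For $k\ge k_0$ let $t_k=\log|\mathcal N_k|+L+k+4$, so that $t_k\lesssim k^2$. For $k_0<k\le k_1$, link each point of $\mathcal N_k$ to a point of $\mathcal N_{k-1}$ within distance $2^{1-k}r$. Apply \eqref{eq:Bern} with $t=t_k$ to the increment of $Y$ along each link. Apply it also with $t=t_{k_1}$ to the matrix $S$, for each point of $\mathcal N_{k_1}$ and $\ve=2^{-k_1}$. The total probability of failure is at most $e^{-L}/10$.

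Outside this event, pass from $x$ to a nearest point of $\mathcal N_{k_1}$ and then follow the links to $x'\in\mathcal N$. By \eqref{eq:S},
$$|Y(x)-Y(x')|\lesssim2^{-k_1}k_1^2+\sum_{k_0<k\le k_1}\Big(\frac{2^{-k/2}k}{\sqrt D}+\frac{k^2}D\Big).$$
The first term is $O(2^{-k_1/2})=O(D^{-1/2})$. If the sum is not empty, then $k_1=\lceil\log_2D\rceil$, and the sum is $O(D^{-1/2}+k_1^3/D)=O(D^{-1/2})$.
\end{proof}

Distant balls need not be uncorrelated, as antipodal points on a sphere show. The second lemma shows that, on any manifold, each ball is correlated with few others. Its key inequality \eqref{eq:union} is an elementary Hilbert--Schmidt relative of the spectral cluster bounds of Frank and Sabin \cite{FS}.

\begin{lemma}\label{lem:decor}
For $0<\eta<1$ there is a set $\mathcal X\subset\M$ with $|\mathcal X|\gtrsim\eta^4r^{-n}$ such that $\tr A_xA_y\le\eta/D$ for all distinct $x,y\in\mathcal X$.
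\end{lemma}

\begin{proof}
Let $\mathcal X_0$ be a maximal $2r$-separated set. Then $|\mathcal X_0|\gtrsim r^{-n}$, and the balls $B(y,r)$, $y\in\mathcal X_0$, are disjoint. For $J\subset\mathcal X_0$ and $\Omega=\bigcup_{y\in J}B(y,r)$, we claim that
\begin{equation}\label{eq:union}
\|P\one_\Omega P\|_\HS^2\lesssim|J|^{1+\frac1n}\gamma V.
\end{equation}
If $Wr\ge1$, the left side is at most $\tr P\one_\Omega P\lesssim|J|V$, and $\gamma\approx1$. If $Wr\le1$, we use $0\preceq\one_\Omega P\one_\Omega\preceq C\one_\Omega F(\sqrt\Delta)\one_\Omega$. The Hilbert--Schmidt norm is monotone on nonnegative operators, so Lemma \ref{lem:F}(i) gives
$$\|P\one_\Omega P\|_\HS^2=\|\one_\Omega P\one_\Omega\|_\HS^2\lesssim W^2\lambda^{n-1}\int_\Omega\int_\Omega\frac{dy\,dz}{d(y,z)^{n-1}}\lesssim W^2\lambda^{n-1}\Vol(\Omega)^{1+\frac1n}.$$
Since $W^2\lambda^{n-1}r^{n+1}\approx\gamma V$ in this case, \eqref{eq:union} follows.

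Fix $x\in\mathcal X_0$ and let $J=\{y\in\mathcal X_0:\tr A_xA_y>\eta/D\}$. By the Cauchy--Schwarz inequality,
$$\frac{\eta|J|}D\lesssim V^{-2}\tr(T_xP\one_\Omega P)\le V^{-2}\|T_x\|_\HS\|P\one_\Omega P\|_\HS\lesssim\frac{|J|^{\frac{n+1}{2n}}}D.$$
Thus $|J|\lesssim\eta^{-2n/(n-1)}\le\eta^{-4}$. Choose the points of $\mathcal X$ from $\mathcal X_0$ one at a time, discarding the corresponding set $J$ after each choice.
\end{proof}

\begin{prop}\label{prop:sup}\hfill
\begin{enumerate}[(i).]
\item Outside an event of probability $e^{-\sqrt L}/5$, for both signs,
$$\sup_x\pm Y(x)\le(1+CL^{-1/2})\sup_xq_x^\pm(L)+CD^{-1/2}.$$
\item Fix a sign, $K\ge1$ and $0<\ve\le1/6$. Suppose that $r\to0$ and $t\to\infty$ with $t\le L$. For the minus sign, suppose also that $t\le KD$. Then, with probability tending to $1$,
$$\sup_x\pm Y(x)\ge(1-4\ve)\inf_xq_x^\pm(t).$$
\end{enumerate}
\end{prop}

\begin{proof}
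(i). Apply Lemma \ref{lem:q} at each point of $\mathcal N$, with $t=\max\{L,\log|\mathcal N|\}+\sqrt L+4$. Then use $q_x^\pm(t)\le(t/L)q_x^\pm(L)$ and Lemma \ref{lem:net}.

(ii). Put $q=(1-3\ve)\inf_xq_x^\pm(t)$. By Lemma \ref{lem:q},
\begin{equation}\label{eq:qlow}
q\gtrsim_K\sqrt{t/D}+t/D.
\end{equation}
We first show that the level $q$ is reached with probability bounded below. Take $\mathcal X$ from Lemma \ref{lem:decor} with $\eta=e^{-\ve L/5}$. For large $\lambda$ we have $|\mathcal X|\ge e^{(1-\ve)L}$. Apply Lemma \ref{lem:tilt} to each $A_x$, $x\in\mathcal X$, with $t'=(1-2\ve)t$ in place of $t$. This gives $Z_x$, $\Gamma_x$ and $\mathcal E_x$. On $\mathcal E_x$,
$$\pm Y(x)\ge(1-\ve)q_x^\pm(t')\ge(1-\ve)(1-2\ve)q_x^\pm(t)\ge q.$$
For distinct $x,y\in\mathcal X$,
$$\tr\Gamma_x\Gamma_y\lesssim_KL^4D\tr A_xA_y\le L^4e^{-\ve L/5}\to0,$$
so $\E(Z_xZ_y)\le1+o(1)$. Also $\E(Z_x^2\one_{\mathcal E_x})\le e^{(1+\ve)t'}\le|\mathcal X|$. Therefore
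$$\bar Z=\frac1{|\mathcal X|}\sum_{x\in\mathcal X}Z_x\one_{\mathcal E_x}\qquad\text{satisfies}\qquad\E\bar Z\ge c(\ve),\quad\E\bar Z^2\le3.$$
By the Cauchy--Schwarz inequality, $\PP(\bar Z>0)\ge c(\ve)^2/3$.

We now raise this probability by concentration. Let
$$f(g)=\max_{x\in\mathcal X}\pm\Big(|A_x^{1/2}g|-\sqrt{\tr A_x\pm q}\Big).$$
The square root is defined for the minus sign because $q\le q_x^-(t)\le\tr A_x$. The function $f$ has Lipschitz constant $O(D^{-1/2})$, and $f\ge0$ whenever $\bar Z>0$. By Theorem \ref{thm:Levy}, its median is at least $-C(\ve)D^{-1/2}$. Applying the theorem to $-f$, we find that $f\ge-h$ with probability tending to $1$, where $h=t^{1/4}D^{-1/2}$. In that event some $x\in\mathcal X$ satisfies
$$\pm Y(x)\ge q-2h\sqrt{\tr A_x+q}-h^2.$$
By \eqref{eq:qlow}, each of $h$, $h\sqrt q$ and $h^2$ is $O_K(t^{-1/4}q)$. So the right side is $(1-o(1))q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
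(i). Let $S=\sup_x|X(x)-\E X(x)|$. Proposition \ref{prop:sup}(i), Lemma \ref{lem:q}, \eqref{eq:XY} and \eqref{eq:norm} show that $S\lesssim\sqrt\kappa+\kappa$ with probability at least $3/5$. Consider
$$\Xi(a)=\sup_x\Big|\sqrt{X(x)}-\sqrt{\E X(x)}\Big|.$$
Since $\E X(x)\approx1$, we have $\Xi\approx\min\{S,\sqrt S\}$. So the median of $\Xi$ is $O(\sqrt\kappa)$. Since $\sqrt{X(x)}=\sqrt N\,|A_x^{1/2}a|$, the Lipschitz constant of $\Xi$ on $\s^{N-1}$ is $O(\sqrt{N/D})$.

If $S\ge m\ge C(\sqrt\kappa+\kappa)$ and $C$ is large enough, then $\Xi$ exceeds its median by more than $c\min\{m,\sqrt m\}$. Theorem \ref{thm:Levy} gives the claim.

(ii). Proposition \ref{prop:sup}(ii) with $t=L$ and Lemma \ref{lem:q} give $\sup_xY(x)\gtrsim\sqrt\kappa+\kappa$ with probability tending to $1$. Since $L\to\infty$, we have $D^{-1/2}=o(\sqrt\kappa)$. Now use \eqref{eq:XY} and \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
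Let $\alpha_j$ be the eigenvalues of $A_x$, and let $\nu_x$ be the measure with mass $\alpha_j$ at $D\alpha_j$. It is supported in a fixed interval $[0,C]$. Define $\Psi_x$ and $\Theta_x^\pm$ by \eqref{eq:Theta}, with $\nu_x$ in place of $\nu_\tau$. The substitution $s=D\sigma/2$ gives
$$\Psi_x(\sigma)=\frac2D\Lambda_x\Big(\frac{D\sigma}2\Big),\qquad q_x^\pm(t)=\Theta_x^\pm\Big(\frac{2t}D\Big).$$
By convexity, $\Psi_x(\pm\sigma)/\sigma$ and $\Psi_\tau(\pm\sigma)/\sigma$ are nondecreasing in $\sigma>0$.

We first check \eqref{eq:ends}. For small $\sigma$ we have $\Psi_\tau(\pm\sigma)=(v_\tau/2+O(\sigma))\sigma^2$. As $\kappa\to0$, the monotonicity confines the infimum in \eqref{eq:Theta} to arbitrarily small $\sigma$, so $\Theta_\tau^\pm(\kappa)\sim\sqrt{2v_\tau\kappa}$. Next, $\Psi_\tau$ is finite for $\sigma<1$ and infinite for $\sigma>1$, which gives $\Theta_\tau^+(\kappa)\sim\kappa$ at infinity. Finally,
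$$\frac{\Psi_\tau(-\sigma)+\kappa}\sigma=1+\frac1\sigma\Big(\kappa-\int\frac{\log(1+\sigma z)}z\,d\nu_\tau(z)\Big).$$
As $\sigma\to\infty$ the integral tends to infinity, and it is $o(\sigma)$ because $\nu_\tau(\{0\})=0$. Hence $\Theta_\tau^-(\kappa)<1$, and $\Theta_\tau^-(\kappa)\to1$ as $\kappa\to\infty$.

In particular $\Theta_\tau^\pm(\kappa)\gtrsim_\tau\min\{1,\sqrt\kappa\}$. Since $D$ and $L$ tend to infinity, $D^{-1/2}=o(\Theta_\tau^\pm(\kappa))$. By \eqref{eq:XY} and \eqref{eq:norm}, it suffices to prove that
\begin{equation}\label{eq:goal}
\frac{\sup_x\pm Y(x)}{\Theta_\tau^\pm(\kappa)}\to1\quad\text{in probability}.
\end{equation}
Passing to subsequences, we may assume that $\kappa$ converges in $[0,\infty]$.

Case (i): $\kappa\to0$. By Proposition \ref{prop:limit}(i), $\Psi_x(\pm\sigma)=(v_\tau/2+o(1)+O(\sigma))\sigma^2$ for small $\sigma$, uniformly in $x$. As above, $\Theta_x^\pm(\kappa)\sim\sqrt{2v_\tau\kappa}$ uniformly in $x$. Proposition \ref{prop:sup} with $t=L$ gives \eqref{eq:goal}.

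In the remaining cases $(\lambda r)^{n-1}\lesssim D=O(L)=O(\log\lambda)$, so Proposition \ref{prop:limit}(ii) applies. Uniformly in $x$, the measures $\nu_x$ converge weakly to $\nu_\tau$, and the largest point of their support tends to $1$. Therefore
\begin{equation}\label{eq:Psi}
\Psi_x(\sigma)/\sigma\to\Psi_\tau(\sigma)/\sigma\quad\text{locally uniformly on }(-\infty,1),
\end{equation}
and for each $\ve>0$ we eventually have $\Psi_x(\sigma)=\infty$ for all $\sigma\ge1+\ve$.

Case (ii): the plus sign, with $\kappa$ bounded below. Let $\Psi$ be $\Psi_x$ or $\Psi_\tau$. For $1-\ve\le\sigma\le1+\ve$,
$$\frac{\Psi(\sigma)+\kappa}\sigma\ge\frac{1-\ve}{1+\ve}\cdot\frac{\Psi(1-\ve)+\kappa}{1-\ve}.$$
So restricting either infimum to $\sigma\le1-\ve$ changes it by a factor $1+O(\ve)$. The ratio of the restricted infima tends to $1$, by \eqref{eq:Psi} and the lower bound on $\kappa$. Thus $\Theta_x^+(\kappa)\sim\Theta_\tau^+(\kappa)$ uniformly in $x$. Apply Proposition \ref{prop:sup} with $t=L$.

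Case (iii): the minus sign, with $\kappa$ bounded below. Let $k$ range over a compact subset of $(0,\infty)$. By monotonicity, restricting the infima defining $\Theta_x^-(k)$ and $\Theta_\tau^-(k)$ to $\sigma\le\sigma_1$ changes them by at most $k/\sigma_1$. Hence \eqref{eq:Psi} gives $\Theta_x^-(k)\sim\Theta_\tau^-(k)$ uniformly in $x$ and $k$. If $\kappa$ has a finite limit, Proposition \ref{prop:sup} with $t=L$ gives \eqref{eq:goal}.

If $\kappa\to\infty$, then $\Theta_\tau^-(\kappa)\to1$, and $-Y(x)\le\tr A_x\to1$ gives the upper bound. For the lower bound, apply Proposition \ref{prop:sup}(ii) with $t=KD$. With probability tending to $1$,
$$\sup_x(-Y(x))\ge(1-5\ve)\Theta_\tau^-(2K).$$
The right side is arbitrarily close to $1$ when $K$ is large and $\ve$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Recall that $\E X(x)\to1$ uniformly. Since $D\approx\max\{(\lambda r)^{n-1},W\lambda^{n-1}r^n\}$, the condition $r/r_*\to\infty$ is equivalent to $D/\log\lambda\to\infty$. If it holds, then $\kappa\to0$, and Theorem \ref{thm:unif}(i) applies to every fixed $m>0$. If it fails, then $D=O(\log\lambda)$ along a sequence. Along that sequence $\lambda r=O(\log\lambda)$, so $r\to0$, $L\sim n\log\lambda$ and $\kappa$ is bounded below. Theorem \ref{thm:unif}(ii) then rules out uniform equidistribution. This proves (i).

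In (ii), we have $(\lambda r)^{n-1}\lesssim D\lesssim(\lambda r)^n$ and $D\sim2n\log\lambda/\kappa_0$. So \eqref{eq:hyp} holds, $L\sim n\log\lambda$ and $\kappa\to\kappa_0$. The claim follows from Theorem \ref{thm:main} and the continuity of the concave functions $\Theta_\tau^\pm$.
\end{proof}

\end{document}
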